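# The optimal convergence rate of the chi-squared gradient flow under a Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chewi, Le Gouic, Lu, Maunu and Rigollet proved that the Wasserstein gradient flow of the chi-squared divergence, an idealization of SVGD, converges in relative entropy at rate $e^{-2\lambda t}$, uniformly in the initial law, when the target has spectral gap $\lambda$. We show that the worst-case rate is exactly $\lambda t\,e^{-4\lambda t}$, up to dimension-free constants. The same rate holds for the chi-squared divergence and every Rényi divergence of finite order $p\ge1$. The exponent is optimal for every target. The factor $\lambda t$ is necessary for the Laplace distribution, and disappears under a log-Sobolev inequality. We also give an exact formula for all $f$-divergences along the companion flow LAWGD.

## 1. Introduction

Let $\pi=e^{-V}dx$ be a probability measure on $\mathbb R^d$, with $V$ continuous. Integrals and norms are taken with respect to $\pi$ unless another measure is shown. On the weighted Sobolev space $H^1=H^1(\pi)$ put
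$$\mathcal E(f,g)=\int\nabla f\cdot\nabla g,\qquad \mathcal E(f)=\mathcal E(f,f).$$
Let $\mathcal L$, formally $-\Delta+\nabla V\cdot\nabla$, be the associated self-adjoint operator. We assume the Poincaré inequality
$$\lambda\operatorname{Var}_\pi f\le\mathcal E(f),\qquad f\in H^1,$$
where $\lambda=1/C_{\mathsf P}>0$ is the best constant.

Write $\mu_t=\rho_t\pi$. The chi-squared flow $\partial_t\mu_t=2\operatorname{div}(\mu_t\nabla\rho_t)$ is the weighted porous medium equation
$$\partial_t\rho+\mathcal L(\rho^2)=0.\tag{CSF}$$
We use its usual $L^1$ solution, recalled in Section 2. For $\mu=\rho\pi$ set
$$\mathsf H^2(\mu)=\int(\sqrt\rho-1)^2,\qquad \chi^2(\mu)=\int(\rho-1)^2,\qquad \mathsf R_p(\mu)=\frac{\log\int\rho^p}{p-1},$$
and $\mathsf R_1(\mu)=\mathsf{KL}(\mu)=\int\rho\log\rho$. Recall that $\mathsf H^2\le\mathsf{KL}\wedge2$, that $\mathsf{KL}\le\chi^2$, and that $\mathsf R_p$ increases with $p$.

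### Previous results

The main theorem on (CSF) in [1, Theorem 1] states that, if $\chi^2(\mu_0)<\infty$,
$$\mathsf{KL}(\mu_t)\le(\mathsf{KL}(\mu_0)\wedge2)\,e^{-2\lambda t}\qquad(\lambda t\ge1/2).\tag{1}$$
For $\chi^2$, Theorems 2 and 3 of [1] give the rate $(\lambda t)^{-2}$ in general, $e^{-\lambda t/2}$ for log-concave $\pi$, and $e^{-t/(9C_{\mathsf{LSI}})}$ under a log-Sobolev inequality.

The equation has also been studied in the PDE literature.

- Dolbeault, Gentil, Guillin and Wang [2] derived decay estimates from $L^q$ functional inequalities.
- Under a Poincaré inequality, Grillo, Muratori and Porzio [3] proved $L^p$ smoothing and convergence for $p<\infty$, with an exponential rate for bounded data. They also showed that uniform convergence can fail.
- Exponential $L^p$ convergence from $L^1$ data, for smooth convex $V$, is proved in [4].
- Grillo and Muratori [5] obtained the rate predicted by linearization. They assume a Sobolev inequality, which yields uniform convergence but fails even for Gaussian $\pi$.

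Linearization predicts the exponent $4\lambda$ in (1). To my knowledge, $2\lambda$ was the best exponent known under a Poincaré inequality alone.

### New results

Below, $\mathsf D$ is any one of $\mathsf H^2$, $\mathsf{KL}$, $\chi^2$, or $\mathsf R_p$ with $1<p<\infty$.

**Theorem 1.**

(a) There is a constant $C$, depending only on the choice of $\mathsf D$, such that for every $d$, $\pi$ and $\mu_0\ll\pi$,
$$\boxed{\ \mathsf D(\mu_t)\le C\,\mathsf H^2(\mu_0)\,\lambda t\,e^{-4\lambda t}\qquad(\lambda t\ge1).\ }$$

(b) Suppose that for some $\eta>0$ and $\theta>1$,
$$\mathcal E(f)\ge\theta\lambda\int f^2\quad\text{whenever }f\in H^1\text{ and }\pi(f\ne0)\le\eta.\tag{S}$$
Then the factor $\lambda t$ can be omitted, with $C$ depending also on $\eta$ and $\theta$. Condition (S) holds if $\pi$ satisfies a log-Sobolev inequality or if $\mathcal L$ has compact resolvent.

**Theorem 2.**

(a) For every $\pi$ and $t\ge0$,
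$$\sup_{\mu_0\ne\pi}\frac{\mathsf H^2(\mu_t)}{\mathsf H^2(\mu_0)}\ge e^{-4\lambda t}.$$

(b) Let $\pi=\frac12e^{-|x|}dx$ on $\mathbb R$. There is a universal $c>0$ such that, for every $\varepsilon\in(0,2]$, some $\mu_0$ with $\mathsf H^2(\mu_0)\le\varepsilon$ satisfies
$$\mathsf H^2(\mu_t)\ge c\,\varepsilon\,\lambda t\,e^{-4\lambda t}\qquad\text{for all }\lambda t\ge1.$$

Since $\mathsf H^2\le\mathsf{KL}\wedge2$, Theorem 1 doubles the exponent in (1), strengthens the divergence, and keeps the uniformity in $\mu_0$. We do not optimize $C$, so the bound improves on (1) once $\lambda t$ exceeds a universal constant.

By Theorem 2(b) and dilation, the supremum of $\mathsf D(\mu_t)$ over targets with gap $\lambda$ and initial laws with $\mathsf H^2(\mu_0)\le\varepsilon$ is of exact order $\varepsilon\lambda te^{-4\lambda t}$. In particular, as $\delta\to0$, the worst-case time to reach $\mathsf D\le\delta$ is
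$$\frac{\log(1/\delta)+\log\log(1/\delta)+O(1)}{4\lambda}.$$

Section 6 sharpens the other convergence theorem of [1], on LAWGD, to an identity.

### The method

The usual entropy method stops at $2\lambda$ because the diffusion degenerates where $\rho=0$. Take a convex $\Phi$ with $\Phi(1)=\Phi'(1)=0$, and define $\Psi$ by $\Psi(1)=0$ and $\Psi'=\sqrt{r\Phi''}$. Then $\frac d{dt}\int\Phi(\rho)=-2\mathcal E(\Psi(\rho))$. To obtain the exponent $2c\lambda$, one wants $\Psi^2\ge c\Phi$. But
$$\Phi(0)=\int_0^1\Psi'(r)^2dr\ge\Psi(0)^2,$$
which forces $c\le1$.

We therefore treat the low-density region separately, with a Lyapunov functional that depends on the whole future of the solution (Section 3). The entropy method then handles the rest. The classical ingredients are Kato's inequality, the Bénilan–Crandall scaling argument [6], integration of the equation in time as in Oleinik's uniqueness proof (see [7]), and Agmon-type exponential test functions.

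## 2. Solutions and first estimates

Let $\mathcal T$ be the set of bounded nonnegative functions in $H^1$.

**Lemma 1 (Kato's inequality).** Let $w_i\in H^1$ and $F_i\in L^2$, $i=1,2$, satisfy $\mathcal E(w_i,\psi)\le\int F_i\psi$ for all $\psi\in\mathcal T$. Then
$$\mathcal E(w_1\vee w_2,\psi)\le\int\big(F_1\mathbf 1_{w_1>w_2}+F_2\mathbf 1_{w_1\le w_2}\big)\psi\qquad(\psi\in\mathcal T).$$

*Proof.* Put $\sigma_n=1\wedge n(w_1-w_2)_+$. Test the two inequalities with $\psi\sigma_n$ and $\psi(1-\sigma_n)$, and add. Discard the nonnegative term $\int\psi\,\nabla\sigma_n\cdot\nabla(w_1-w_2)$ and let $n\to\infty$. ∎

Call $\rho$ a *regular solution* if it is bounded above and below by positive constants, belongs to $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ for all $T$, and satisfies
$$\int\psi\,\partial_t\rho+\mathcal E(\rho^2,\psi)=0\qquad(\psi\in H^1,\ \text{a.e. }t).\tag{2}$$

We recall the standard construction; compare [3, 7]. Let $\rho_0\in H^1$ with $0<a\le\rho_0\le b$. Extend $\sqrt w$ from $[a^2,b^2]$ to a smooth function $\beta$ on $\mathbb R$ whose derivative lies between two positive constants. Galerkin approximations of $\partial_t\beta(w)+\mathcal Lw=0$, $w_0=\rho_0^2$, satisfy
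$$\int_0^T\!\!\int\beta'(w)(\partial_tw)^2\,d\pi\,dt+\tfrac12\mathcal E(w_T)=\tfrac12\mathcal E(w_0).$$
Weak compactness and the local Rellich theorem give a solution. Testing with $1$ shows that mass is conserved. Lemma 1 with $\psi=1$ then shows that $\int(\beta(w)-\beta(\tilde w))_+$ is nonincreasing for any two solutions. Comparison with constants gives $a^2\le w\le b^2$, so $\rho=\sqrt w$ is a regular solution.

The same argument gives comparison and $L^1$ contraction for any two regular solutions. The solution map therefore extends uniquely by $L^1$ continuity to all nonnegative data in $L^1$. This extension is the solution of (CSF) that we use.

Every probability density is an $L^1$ limit of regular initial probability densities. Moreover, $\mathsf H^2$ is continuous in $L^1$ and each $\mathsf D$ is lower semicontinuous. It thus suffices to prove Theorem 1 for regular solutions.

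**Conventions for Sections 2–4.** The solution $\rho$ is regular and has mass one. We rescale space and time so that $\lambda=1$. We put
$$u=\rho-1,\qquad \varepsilon=\mathsf H^2(\mu_0)\in(0,2].$$
Constants $c,C>0$ are universal, apart from dependence on $p$ where it occurs, and on $\eta,\theta$ where (S) is used.

If $\Phi'$ is locally Lipschitz on $(0,\infty)$, then (2) gives
$$\frac d{dt}\int\Phi(\rho)=-2\int\rho\,\Phi''(\rho)|\nabla\rho|^2.\tag{3}$$
In particular, $\mathsf H^2$ and $\chi^2$ are nonincreasing. The Poincaré and Cauchy–Schwarz inequalities give
$$\mathcal E(f)\ge\big(1-\pi(f\neq0)\big)\int f^2.\tag{4}$$

The next lemma is a version of the smoothing estimates in [3, 4].

**Lemma 2.** For $p\ge2$ and $t\ge1$,
$$\int|u_t|^p\le C\varepsilon,\qquad\int u_t^2\le C\varepsilon e^{-16t/9}.$$

*Proof.* Let $k=(\rho-2)_+$ and $y=\int k^p$. Since $r-2\le2(\sqrt r-1)^2$, we have $\int k\le2\varepsilon$. Also $\pi(k>0)\le1/2$. By (3), (4) and Hölder's inequality,
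$$y'\le-c\,\mathcal E(k^{(p+1)/2})\le-c\int k^{p+1}\le-c\,\varepsilon^{-1/(p-1)}y^{p/(p-1)}.$$
Hence $y(t)\le C\varepsilon t^{-(p-1)}$. The first claim follows from $|u|^p\le C(\sqrt\rho-1)^2+2^pk^p$.

Put $M_s=\int\rho^s$. Cauchy–Schwarz gives $M_{3/2}^2\le M_2$ and $M_2^2\le M_3$. Since $M_2\ge1$,
$$M_2'=-\tfrac{16}9\mathcal E(\rho^{3/2})\le-\tfrac{16}9(M_3-M_{3/2}^2)\le-\tfrac{16}9(M_2-1).$$
As $M_2-1=\int u^2$, integrating from time $1$ proves the second claim. ∎

## 3. The low-density region

This section proves the key estimate.

**Proposition 3.** For $T\ge3$,
$$\int_3^Te^{4t}\Big(\int(1-\rho_t)_+^8\Big)dt\le C\varepsilon T.$$
Under (S), the right side can be replaced by $C\varepsilon$.

Choose a version of $\rho$ that is locally absolutely continuous in $t$ for almost every $x$. Let $q(r)=r(2-r)$, so that $q(1-\rho)=1-\rho^2$. Define
$$v_t(x)=\sup_{s\ge t}\,(1-\rho_s(x))_+,\qquad W_t(x)=\int_t^\infty q(v_s(x))\,ds.$$
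Then $0\le v\le1$, and both $v$ and $W$ are nonincreasing in $t$.

**Lemma 4.** For $t\ge2$,
$$\|W_t\|_3\le C\varepsilon^{1/3}e^{-16t/27}.\tag{5}$$
Moreover, let $G:[0,\infty)\to\mathbb R$ be Lipschitz, piecewise $C^1$ and eventually constant, and put $g(s)=\int_0^sG'(r)^2dr$. Then
$$\mathcal E(G(W_t))\le\int v_t\,g(W_t).\tag{6}$$

*Proof.* For $a\ge1$, the function $a\rho_{at}$ is a regular solution with initial value $a\rho_0\ge\rho_0$. By comparison, $t\rho_t(x)$ is nondecreasing in $t$.

Suppose $s\ge t\ge2$ and $b=1-\rho_s(x)>0$. For $r\in[s-b/2,s]$,
$$\rho_r(x)\le\frac sr(1-b)\le(1+b/2)(1-b)\le1-b/2.$$
Thus $\int_{t-1}^\infty u_r(x)^2dr\ge b^3/8$. Taking the supremum over $s$ and using Lemma 2,
$$\int v_t^3\le8\int_{t-1}^\infty\|u_r\|_2^2\,dr\le C\varepsilon e^{-16t/9}.$$
Since $q(v)\le2v$, Minkowski's inequality gives (5).

Enumerate the nonnegative rationals as $s_1,s_2,\dots$, and set
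$$v^n_t=\max\{0,\,1-\rho_{t+s_1},\dots,1-\rho_{t+s_n}\}.$$
Then $v^n_t\uparrow v_t$. Each entry $w$ of this maximum satisfies $\mathcal E(q(w),\psi)=-\int\psi\,\partial_tw$, and $q$ is strictly increasing on $(-\infty,1]$. Repeated use of Lemma 1 therefore gives
$$\mathcal E(q(v^n_t),\psi)\le-\int\psi\,\partial_tv^n_t\qquad(\psi\in\mathcal T,\ \text{a.e. }t).$$
Integrating in time, $W^n=\int_t^{t+n}q(v^n_s)\,ds\in\mathcal T$ satisfies $\mathcal E(W^n,\psi)\le\int v_t\psi$.

The choice $\psi=W^n$ shows that $\mathcal E(W^n)\le\int W_t$. Since $W^n\uparrow W_t$ in $L^2$, the convergence also holds weakly in $H^1$. Hence $W_t\in H^1$ and
$$\mathcal E(W_t,\psi)\le\int v_t\psi\qquad(\psi\in\mathcal T).$$
Taking $\psi=g(W_t)$ proves (6). ∎

In general we fix $\kappa\in[1/2,1)$ and put $A=(1-\kappa)^{-1}$. Under (S) we instead take $\kappa=1$ and $A=1$.

**Lemma 5.** In both cases, $\displaystyle\int_{\{W_2>2\}}e^{4\kappa W_2}\le CA\varepsilon$.

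*Proof.* Write $W=W_2$. By (5), $\pi(W>L)\le C\varepsilon L^{-3}$.

Take $L\ge1$, $M>L+1$ and $\alpha\in[1/2,1]$. Let $G$ be the continuous function that vanishes on $[0,L]$, is affine on $[L,L+1]$, and equals $e^{2\alpha(s\wedge M)}$ for $s\ge L+1$. Then
$$g(s)\le e^{4(L+1)}\mathbf 1_{s>L}+\alpha G(s)^2.$$
Since $v\le1$, (6) gives
$$\mathcal E(G(W))\le C_L\varepsilon+\alpha\int G(W)^2.\tag{7}$$

First take $\alpha=1/2$ and a universal $L$ with $\pi(W>L)\le1/4$. By (4) and (7), $\int G(W)^2\le C\varepsilon$. Let $M\to\infty$ and add the contribution of $\{1<W\le L+1\}$ to obtain
$$\int_{\{W>1\}}e^{2W}\le C\varepsilon.$$

Next take $\alpha=\kappa<1$ and $L=1$. The last estimate gives $\int G(W)\le C\varepsilon$. The Poincaré inequality and (7) then yield
$$(1-\kappa)\int G(W)^2\le C\varepsilon+C\varepsilon^2\le C\varepsilon.$$
Letting $M\to\infty$ proves the general case.

Under (S), take $\alpha=1$ and $L=L(\eta)$ with $\pi(W>L)\le\eta$. Then (7) gives $(\theta-1)\int G(W)^2\le C_L\varepsilon$. Let $M\to\infty$ and add the contribution of $\{2<W\le L+1\}$. ∎

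*Proof of Proposition 3.* For $t\ge2$ define
$$z_t=e^{\kappa W_t/2}-1,\qquad F(t)=\int\frac{z_t^8}{2-v_t}.$$
On $\{W_2\le2\}$ we have $z_2^8\le CW_2^3$. Thus (5) and Lemma 5 give
$$F(2)\le\int z_2^8\le CA\varepsilon.\tag{8}$$
Since $z_t\le z_2$, all integrals below are finite, and $F$ is continuous by dominated convergence.

**Step 1: a spatial inequality.** Take $G(W)=z^4$. Since $dz/dW=\kappa(1+z)/2$, we compute
$$g(W)=8\kappa\int_0^zr^6(1+r)\,dr=\kappa\big(\tfrac87z^7+z^8\big).$$
Apply (6) to $G(\cdot\wedge M)$, use $\kappa\operatorname{Var}_\pi\le\mathcal E$, and let $M\to\infty$. This gives
$$\int(1-v)z^8\le\frac87\int vz^7+\Big(\int z^4\Big)^2.$$
For $v\in[0,1]$,
$$\frac1{2-v}=v+\frac{(1-v)^2}{2-v}\le v+\frac{1-v}2.$$
Therefore
$$F\le\int vz^8+\frac47\int vz^7+\frac12\Big(\int z^4\Big)^2.\tag{9}$$

**Step 2: the time derivative.** Since $\partial_tW=-v(2-v)$,
$$\partial_tz^8=-4\kappa\,v(2-v)(z^7+z^8).$$
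The weight $1/(2-v_t)$ is nonincreasing in $t$; this is why $v$ was defined as a supremum over the future. Hence, for $2\le s<t$,
$$F(t)-F(s)\le-4\kappa\int_s^t\Big(\int v_r(z_r^7+z_r^8)\Big)dr.$$
Together with (9), this gives, in the sense of distributions,
$$F'+4\kappa F+\frac{12\kappa}7\int vz^7\le2\kappa\Big(\int z^4\Big)^2.\tag{10}$$

**Step 3: the right side of (10).** We have $z_t\le W_te^{W_2/2}$, and $\|e^{W_2/2}\|_2\le C$ by Lemma 5 with $\kappa=1/2$. So (5) gives
$$\int z_t\le C\varepsilon^{1/3}e^{-16t/27}.$$
By Hölder's and Young's inequalities,
$$\Big(\int z^4\Big)^2\le\Big(\int z^8\Big)^{6/7}\Big(\int z\Big)^{8/7}\le e^{-t/10}\int z^8+e^{6t/10}\Big(\int z\Big)^8.$$
Since $\int z^8\le2F$ and $\frac{128}{27}-\frac6{10}>4+\frac1{10}$, we obtain
$$\Big(\int z^4\Big)^2\le e^{-t/10}\big(2F+C\varepsilon e^{-4t}\big).$$

**Step 4: conclusion.** By (10) and Step 3, $\tilde F=e^{4\kappa t}F$ satisfies
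$$\tilde F'+\frac67e^{4\kappa t}\int vz^7\le e^{-t/10}\big(4\tilde F+C\varepsilon\big).$$
Grönwall's inequality and (8) give
$$\int_2^\infty e^{4\kappa t}\Big(\int v_tz_t^7\Big)dt\le CA\varepsilon.$$
Now $v_t\ge v_{t+1}\ge(1-\rho_{t+1})_+$. Also $4z_t\ge W_t\ge v_{t+1}$, because $q(v)\ge v$. Hence
$$\int_3^\infty e^{4\kappa t}\Big(\int(1-\rho_t)_+^8\Big)dt\le CA\varepsilon.$$
Under (S), this is the claim. In general choose $\kappa=1-1/T$. Then $A=T$, and $e^{4t}\le e^4e^{4\kappa t}$ for $t\le T$. ∎

## 4. Proof of Theorem 1

Fix $p\ge2$. For $r\ge0$ write $u=r-1$ and $u_\pm=\max(\pm u,0)$. Define
$$\Psi(r)=u+u_+^p-u_-^2,\qquad\Phi''(r)=\frac{\Psi'(r)^2}r,\qquad\Phi(1)=\Phi'(1)=0.$$
For $r\ge1$, $\Phi''$ is comparable to $1+u^{2p-3}$. For $0<r\le1$, it lies between $1/r$ and $9/r$. Integrating twice,
$$c\,(u^2+u_+^{2p-1})\le\Phi(r)\le C\,(u^2+u_+^{2p-1}).\tag{11}$$

We claim that
$$2\Phi(r)\le\Psi(r)^2+Cu_-^8.\tag{12}$$
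On $[1,\infty)$, $\Psi$ is nonnegative and convex. Hence $(\Psi^2)''\ge2\Psi'^2\ge2\Phi''$ there, which gives $\Psi^2\ge2\Phi$. For $r=1-b$ with $b\downarrow0$, we have $\Phi''=(1+2b)^2/(1-b)=1+5b+O(b^2)$. Therefore
$$2\Phi=b^2+\tfrac53b^3+O(b^4),\qquad\Psi^2=b^2+2b^3+b^4.$$
So $\Psi^2\ge2\Phi$ also on $[1-\delta,1]$, for a universal $\delta>0$. On $[0,1-\delta]$, $\Phi$ is bounded and $u_-\ge\delta$. This proves (12).

Let $J(t)=\int\Phi(\rho_t)$. Since $\int u_t=0$, Cauchy–Schwarz and (11) give
$$\Big(\int\Psi(\rho)\Big)^2\le\Big(\int(u_+^p+u_-^2)\Big)^2\le\|u\|_1\int(u_+^{2p-1}+u_-^3)\le C\|u\|_1J.$$
Lemma 2 gives $\|u_t\|_1\le Ce^{-8t/9}$ for $t\ge1$. By (3), the Poincaré inequality and (12),
$$J'=-2\mathcal E(\Psi(\rho))\le-4J+Ce^{-8t/9}J+C\int(1-\rho)_+^8.$$
Also $J(3)\le C\varepsilon$, by (11) and Lemma 2. Grönwall's inequality and Proposition 3 yield, for $T\ge3$,
$$e^{4T}J(T)\le C\varepsilon+C\int_3^Te^{4t}\Big(\int(1-\rho_t)_+^8\Big)dt\le C\varepsilon T.$$
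Under (S) the bound is $C\varepsilon$. For $1\le T\le3$, both bounds follow directly from Lemma 2.

Finally, $r^p\le1+pu+C(u^2+|u|^p)$, so (11) gives $\chi^2(\mu_t)+\mathsf R_p(\mu_t)\le CJ(t)$. The remaining choices of $\mathsf D$ are at most $\mathsf R_2$. This proves the estimates in (a) and (b).

It remains to check the two sufficient conditions for (S).

*Log-Sobolev inequality.* Suppose $\operatorname{Ent}_\pi(f^2)\le2C_{\mathsf{LSI}}\mathcal E(f)$. If $\pi(f\ne0)\le\eta$, Jensen's inequality gives $\operatorname{Ent}_\pi(f^2)\ge\log(1/\eta)\int f^2$. Thus (S) holds with $\theta=2$ and $\eta=e^{-4\lambda C_{\mathsf{LSI}}}$.

*Compact resolvent.* Let $\phi_1,\dots,\phi_n$ be an orthonormal basis of the spectral subspace for $[0,4\lambda]$. If $\pi(f\ne0)$ is small enough, then
$$\sum_i\langle f,\phi_i\rangle^2\le\|f\|_2^2\int_{\{f\ne0\}}\sum_i\phi_i^2\le\tfrac12\|f\|_2^2.$$
Hence $\mathcal E(f)\ge2\lambda\|f\|_2^2$. ∎

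## 5. Proof of Theorem 2

We no longer normalize $\lambda$.

### Part (a)

Let $f\in H^1$ be bounded, nonzero and of mean zero. For small $a>0$ start from $\rho_0=1+af$, and write $\rho_t=1+af^a_t$. Comparison gives $|f_t^a|\le\|f\|_\infty$, and
$$\partial_tf^a+\mathcal L\big(2f^a+a(f^a)^2\big)=0.$$
For $\psi$ in the domain of $\mathcal L$,
$$\frac d{ds}\big\langle f^a_s,e^{-2(t-s)\mathcal L}\psi\big\rangle=-a\big\langle(f^a_s)^2,e^{-2(t-s)\mathcal L}\mathcal L\psi\big\rangle=O(a).$$
Thus $f^a_t\to e^{-2t\mathcal L}f$ weakly in $L^2$ as $a\to0$. Since $\mathsf H^2(\mu_t)=\frac{a^2}4\|f_t^a\|_2^2\,(1+O(a))$,
$$\liminf_{a\to0}\frac{\mathsf H^2(\mu_t)}{\mathsf H^2(\mu_0)}\ge\frac{\|e^{-2t\mathcal L}f\|_2^2}{\|f\|_2^2}.$$
Such $f$ are dense in the mean-zero subspace of $L^2$. By the spectral theorem, the supremum of the right side is $e^{-4\lambda t}$. ∎

### Part (b)

The Laplace distribution has $\lambda=1/4$ [8, §4.4.1]. We must therefore prove $\mathsf H^2(\mu_t)\ge c\varepsilon te^{-t}$ for $t\ge4$.

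Let $R=\max\{2,\log(1/\varepsilon)\}$, and let $\mu_0$ be $\pi$ conditioned on $(-\infty,R]$. With $m=\frac12e^{-R}$,
$$\mathsf H^2(\mu_0)\le\chi^2(\mu_0)=\frac m{1-m}\le e^{-R}\le\varepsilon,\qquad e^{-R}\ge\frac{\varepsilon}{2e^2}.$$
The solution is an $L^1$ limit of regular solutions bounded by $2$. Put
$$b_t(y)=1-\rho_t(R+y),\qquad Q(t)^2=\int_{-1}^\infty b_t^2\,e^{-y}dy.$$
Then $|b|\le1$ and $Q(t)^2\le2e^R\chi^2(\mu_t)$. Theorem 1 for $t\ge4$, and monotonicity of $\chi^2$ for $t\le4$, give
$$Q(t)\le C\sqrt{1+t}\,e^{-t/2}\qquad(t\ge0).\tag{13}$$
All constants in this proof are independent of $R$.

Let $\psi$ be smooth and supported in $[-1,\infty)$, with $\psi,\psi',\psi''\in L^1(dy)$. Then
$$\frac d{dt}\int\rho_t(R+y)\,\psi\,dy=\int\rho_t(R+y)^2(\psi''+\psi')\,dy.\tag{14}$$
For regular solutions and compactly supported $\psi$, this is (2) tested with $e^x\psi(x-R)$. Its time-integrated form extends to the present case by bounded convergence and a cutoff.

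**Step 1: the empty region fills at speed at most one.** Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. Apply (14) to $\psi=\zeta e^{-ay}$ with $0<a<1$. On $[0,\infty)$ we have $\psi''+\psi'\le0$. Drop that part, integrate in time, and let $a\downarrow0$. Since $\int_{-1}^0(\zeta''+\zeta')\,dy=1$, we get
$$\int_0^\infty\rho_t(R+y)\,dy\le2+\int_0^t\big(1+CQ(s)\big)\,ds.$$
By (13), $Q$ is integrable. So there is a universal $K\ge1$ such that
$$\int_0^{t+K}b_t\,dy\ge1.\tag{15}$$

**Step 2: this deficit forces a mode at the edge of the spectrum.** Now take
$$\ell(y)=\int_{-1}^y\zeta(r)\,dr,\qquad\psi=\ell e^{-y/2},\qquad I(t)=\int b_t\psi\,dy.$$
On $[0,\infty)$, $\ell$ is comparable to $1+y$. By (15) and Cauchy–Schwarz,
$$\int b_t^2\psi\,dy\ge\Big(\int_0^{t+K}\frac{dy}{\psi}\Big)^{-1}\ge c(1+t)e^{-t/2}.$$
A direct computation gives $\psi''+\psi'=-\frac14\psi+\zeta'e^{-y/2}$. Since $\int(\psi''+\psi')\,dy=0$, (14) yields
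$$I'=\int(2b-b^2)(\psi''+\psi')\,dy\ge-\tfrac12I+\tfrac14\int b^2\psi\,dy-CQ.$$
Therefore $(e^{t/2}I)'\ge c(1+t)-C\sqrt{1+t}$. Since $|I(0)|\le C$, for all $t$ beyond a universal time,
$$I(t)\ge c\,t^2e^{-t/2}.\tag{16}$$

**Step 3: conclusion.** Let $Q_+(t)^2=\int_{-1}^\infty(b_t)_+^2e^{-y}dy$. Split the integral defining $I$ at $y=t$. For $t\ge1$,
$$I(t)\le Q_+(t)\Big(\int_{-1}^t\ell^2dy\Big)^{1/2}+\int_t^\infty\psi\,dy\le Ct^{3/2}Q_+(t)+Cte^{-t/2}.$$
With (16), this gives $Q_+(t)^2\ge cte^{-t}$ for $t\ge t_0$, where $t_0\ge4$ is universal. Hence
$$\mathsf H^2(\mu_t)\ge\tfrac14\int(1-\rho_t)_+^2\ge\tfrac18e^{-R}Q_+(t)^2\ge c\,\varepsilon\,te^{-t}\qquad(t\ge t_0).$$
Monotonicity of $\mathsf H^2(\mu_t)$ extends this to $4\le t\le t_0$, with a smaller $c$. ∎

## 6. An exact formula for LAWGD

The second flow introduced in [1] is
$$\partial_t\mu_t=\operatorname{div}(\mu_t\nabla\varphi_t),\qquad\varphi_t=\mathcal L^{-1}(\rho_t-1).\tag{LAWGD}$$
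Theorem 4 of [1] gives $\mathsf{KL}(\mu_t)\le(\mathsf{KL}(\mu_0)\wedge2)e^{-t}$ for $t\ge1$, assuming that $\mathcal L$ has discrete spectrum.

Formally, $\rho$ solves the logistic equation along characteristics. This mechanism is familiar for Coulomb flows, where it underlies the maximum principle (see [9]). Gan, Wang and Shi [10] use a similar characteristic equation for a different flow on bounded domains. Here it gives an identity on $\mathbb R^d$, with no discreteness assumption. As in [1], the statement concerns a given solution; we do not address existence.

**Theorem 3.** Let $V$ be locally Lipschitz and $\lambda>0$. Let $\rho\in C([0,\infty);L^2(\pi))$ be a curve of probability densities solving (LAWGD) in distributions. Put
$$\nu_t=e^{-t}\pi+(1-e^{-t})\mu_0.$$
Then the law of $d\mu_t/d\pi$ under $\pi$ equals the law of $d\mu_0/d\nu_t$ under $\nu_t$. In particular, every $f$-divergence satisfies
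$$D_f(\mu_t\,\|\,\pi)=D_f(\mu_0\,\|\,\nu_t).$$

*Proof.* The Poincaré inequality gives $\varphi\in C([0,\infty);H^1)$. Since $\Delta\varphi=\nabla V\cdot\nabla\varphi-(\rho-1)$, interior elliptic regularity gives $\nabla\varphi\in C([0,\infty);W^{1,2}_{\rm loc})$. The equation reads
$$\partial_s\rho-\nabla\varphi\cdot\nabla\rho=-\rho(\rho-1).$$

We use the DiPerna–Lions commutator lemma [11, Lemma II.1]: if $B\in L^1_tW^{1,2}_{\rm loc}$, $\rho\in L^\infty_tL^2_{\rm loc}$, and $\omega_n$ are standard spatial mollifiers, then
$$(B\cdot\nabla\rho)*\omega_n-B\cdot\nabla(\rho*\omega_n)\to0\quad\text{in }L^1_{\rm loc}.$$
It justifies the chain rule for $\beta(s,\rho_s)$ whenever $\beta(s,r)$ is $C^1$, $\partial_r\beta$ is bounded, and $|\beta|+|\partial_s\beta|\le C(1+r)$. Test the resulting equation with $e^{-V}$ times a cutoff. The cutoff can be removed because $\beta(s,\rho_s)$ and $\nabla\varphi_s$ are bounded in $L^2(\pi)$ on compact time intervals. We obtain
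$$\frac d{ds}\int\beta(s,\rho_s)=\int\big[\partial_s\beta+(\beta-\rho_s\,\partial_r\beta)(\rho_s-1)\big].\tag{17}$$

Fix $t$ and $\Phi\in C^1_c(\mathbb R)$. For $0\le s\le t$ set
$$a=e^{s-t},\qquad j=a+(1-a)r,\qquad\beta(s,r)=j\,\Phi(r/j).$$
This $\beta$ satisfies the bounds above. With $P=\Phi(r/j)-(r/j)\Phi'(r/j)$, we have
$$\partial_s\beta=a(1-r)P,\qquad\beta-r\,\partial_r\beta=aP.$$
So the right side of (17) vanishes. Comparing $s=t$ with $s=0$ gives $\int\Phi(\rho_t)\,d\pi=\int\Phi(d\mu_0/d\nu_t)\,d\nu_t$. Since $\Phi$ is arbitrary, the two laws agree. ∎

Theorem 3 gives the pointwise bound $\rho_t\le(1-e^{-t})^{-1}$. Hence every Rényi divergence, including that of order $\infty$, is at most $-\log(1-e^{-t})$. Convexity gives $\mathsf{KL}(\mu_t)\le e^{-t}\mathsf{KL}(\mu_0)$. These two facts contain [1, Theorem 4]. Moreover,
$$\chi^2(\mu_t)=e^{-2t}\int\frac{(\rho_0-1)^2}{e^{-t}+(1-e^{-t})\rho_0}.$$
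By dominated convergence, $e^t\chi^2(\mu_t)\to\pi(\rho_0=0)$. So $\chi^2(\mu_t)$ has exact order $e^{-t}$ precisely when $\rho_0$ vanishes on a set of positive measure. If $\int\rho_0^{-1}<\infty$, the rate improves to $e^{-2t}$.
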